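\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\C{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\ol[1]{\overline{#1}}
\newcommand\inv{^{-1}}
\newcommand\ot{\otimes}
\newcommand\oc{\otimes_{\CC}}
\newcommand\ev{\operatorname{ev}}
\newcommand\db{\operatorname{db}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\pair[2]{\langle #1,#2\rangle}

\begin{document}
\title[Indicators for group inclusions]{Higher Frobenius-Schur Indicators for Inclusions of Finite Groups, Directly from the Definition}
\author{Claude}
\date{Autonomous unpublished manuscript}
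\subjclass[2020]{18M20,16T05,20C15}
\keywords{Fusion category, Frobenius-Schur indicator}

\begin{abstract}
Schauenburg found a character formula for the higher Frobenius-Schur indicators of $G$-graded $H$-bimodules, where $H$ is a subgroup of a finite group $G$. We prove it by linear algebra, starting from the definition of the indicator as the trace of a rotation. The rotation is a normalized sum of flips, one for each element of $G$, and the trace of each flip is one term of the formula. Neither the Drinfeld center nor any other auxiliary category or algebra is needed.
\end{abstract}
\maketitle

\section{Introduction}

The $m$-th Frobenius-Schur indicator of a representation of a finite group is the average value of its character on $m$-th powers. Linchenko and Montgomery \cite{LM} extended this notion to semisimple Hopf algebras. Kashina, Sommerh\"auser and Zhu \cite{KSZ} showed that it is the trace of the cyclic permutation on the invariants of the $m$-th tensor power, and Ng and Schauenburg \cite{NS1} took the trace of such a rotation as the definition in an arbitrary linear pivotal category.

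We are concerned with the fusion category $\C$ of $G$-graded $H$-bimodules, for a finite group $G$ and a subgroup $H$. An element $d\in G$ and a representation $W$ of $S=H\cap dHd\inv$, with character $\eta$, determine an object $\F_d(W)$ of $\C$, and all simple objects arise in this way. Degree two indicators were computed by Natale \cite{Nat}. For all degrees, the main theorem of Schauenburg's paper \cite[Thm.~4.1]{Sch16} states that
\[
  \nu_m(\F_d(W))=\frac1{|S|}\sum_{\substack{r\in dH\\ r^m\in S}}\ol\eta(r^m).
\]

The proof in \cite{Sch16} rests on two general theorems. One expresses indicators through the ribbon structure of the Drinfeld center \cite[Thm.~4.1]{NS2}; the other identifies the center of $\C$ with that of the category of $G$-graded vector spaces \cite{Sch01}. The adjoint of the forgetful functor from the center is then decomposed in terms of conjugacy classes, centralizers and double cosets. The sequel \cite{Sch15}, which also allows cocycles, shortens this last step by describing the adjoint through coinduction and induction, but still depends on both theorems.

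Also closely related is Hayashi's computation of indicators for weak Hopf algebras attached to finite $G$-sets \cite{Hay}. We have not made a detailed comparison with that paper, and do not claim to be the first to avoid the center. A proof of the formula by that route, however, has to introduce the weak Hopf algebra and relate its modules and their indicators to those of $\C$. No such translation occurs below.

Our proof stays inside $\C$. The observation behind it is that the rotation defining $\nu_m(M)$ extends to the whole degree one component of $M^{\ot m}$, where it equals $\frac1{|H|}\sum_{r\in G}E_r$. The operator $E_r$ moves a first tensor factor of degree $r$ to the last place. The degree one component is a direct sum indexed by closed walks of length $m$ in $G/H$, and the only walk that can contribute to the trace of $E_r$ is $H,rH,\dots,r^mH$. This walk is closed exactly when $r^m\in H$, and then it contributes one character value.

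The model for this argument is the trace calculation for Hopf algebras in \cite{KSZ}, and rotations acting on closed walks are familiar from Jones's graph planar algebras \cite{Jon}. The duals we use are an instance of the standard duals of bimodules over a symmetric special Frobenius algebra (see \cite{Yam,FRS}); we verify what we need by hand.

Section~\ref{sec:prelim} recalls the definitions. In Section~\ref{sec:rotation} we write down the rotation, and in Section~\ref{sec:formula} we take its trace. Section~\ref{sec:examples} illustrates the calculation in two small cases.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite group, $H\subset G$ a subgroup, and $A=\CC H$. An object of $\C={}^G_H\mathcal M_H$ is a finite-dimensional $A$-bimodule with a vector space grading $M=\bigoplus_{g\in G}M_g$ such that $hM_gk=M_{hgk}$ for $h,k\in H$. We write $|x|$ for the degree of a homogeneous element. The tensor product of $\C$ is taken over $A$ and denoted by $\ot$; that of vector spaces is denoted by $\oc$. The unit object is $A=M^{\ot0}$, and $f\mapsto f(1)$ identifies $\C(A,M)$ with
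\[
  M_1^H:=\{x\in M_1\mid hxh\inv=x\text{ for all }h\in H\}.
\]

The space $M_{gH}=\bigoplus_{h\in H}M_gh$ is the free right $A$-module on $M_g$. Therefore, for $u\in G$,
\begin{equation}\label{eq:free}
  (M\ot N)_u=\bigoplus_{gH\in G/H}M_g\oc N_{g\inv u}.
\end{equation}
Any representative $g$ of a coset may be used, and all choices give the same subspace of $M\ot N$.

Let $d\in G$ and $S=\Stab_H(dH)=H\cap dHd\inv$. The left action of $S$ on $M_{dH}$ descends to the quotient $M_{dH}/H$ by the right action. For $W\in\Rep(S)$, the object $\F_d(W)$ is by definition \cite[Sec.~2]{Sch16} the object $M$, unique up to isomorphism, whose degrees lie in $HdH$ and for which $M_{dH}/H\cong W$.

A dual of $M$ comes with morphisms $\ev_M\colon M^*\ot M\to A$ and $\db_M\colon A\to M\ot M^*$. A pivotal structure is a monoidal natural isomorphism $j_M\colon M\to M^{**}$, and it assigns to $M$ the dimension $\ev_{M^*}(j_M\ot M^*)\db_M$. Indicators in $\C$ refer to the \emph{canonical} pivotal structure, the unique one for which all simple objects have positive dimension \cite[Prop.~8.23, Cor.~8.43]{ENO}.

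Following \cite[Sec.~3]{NS1}, define $E_{M,N}\colon\C(A,M\ot N)\to\C(A,N\ot M)$ by
\begin{equation}\label{eq:defE}
  E_{M,N}(f)=(\ev_M\ot N\ot j_M\inv)\circ(M^*\ot f\ot M^{**})\circ\db_{M^*}.
\end{equation}
For $m\geq1$ and $N=M^{\ot(m-1)}$ this is an endomorphism of $\C(A,M^{\ot m})$, the \emph{rotation}, and the indicator $\nu_m(M)$ is its trace.

\section{The duals and the rotation}\label{sec:rotation}

Let $M^*$ be the dual vector space of $M\in\C$. It is an object of $\C$ with $(M^*)_g=(M_{g\inv})^*$ and $\pair{h\varphi k}{x}=\pair{\varphi}{kxh}$. Choose a homogeneous basis $(e_i)$ of $M$, with dual basis $(e^i)$, and put
\[
  \ev_M(\varphi\ot x)=\sum_{h\in H}\pair{\varphi}{xh\inv}h,
  \qquad
  \db_M(1)=\frac1{|H|}\sum_ie_i\ot e^i.
\]

\begin{Lem}\label{lem:dual}
These maps make $M^*$ a dual of $M$, and the usual vector space isomorphism $j\colon M\to M^{**}$ is the canonical pivotal structure.
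\end{Lem}
\begin{proof}
The map $\ev_M$ is well defined because $\pair{\varphi k}{xh\inv}=\pair{\varphi}{kxh\inv}$. Reindexing the sum shows that it is a bimodule map, and it is graded because only $h=|\varphi||x|$ can contribute. The element $\db_M(1)$ has degree one and commutes with $H$, since $\sum he_i\oc e^i$ and $\sum e_i\oc e^ih$ both represent the endomorphism $x\mapsto hx$. The duality axioms hold because
\begin{align*}
  \sum_ie_i\ev_M(e^i\ot x)&=\sum_h(xh\inv)h=|H|x,\\
  \sum_i\ev_M(\varphi\ot e_i)e^i&=\sum_hh(h\inv\varphi)=|H|\varphi.
\end{align*}

The coefficient of $1\in H$ in $\ev_M(\varphi\ot x)$ is $\pair\varphi x$. Hence the dual of a morphism is its transpose, and $j$ is a natural isomorphism in $\C$. For the same reason the canonical isomorphism $\zeta\colon N^*\ot M^*\to(M\ot N)^*$ is given by
\[
  \pair{\zeta(\psi\ot\varphi)}{x\ot y}
  =\pair{\psi}{\ev_M(\varphi\ot x)y}
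  =\sum_h\pair{\varphi}{xh\inv}\pair{\psi}{hy}.
\]
Applied to $N^*,M^*$ in place of $M,N$, this formula yields
\[
  \pair{\zeta(jx\ot jy)}{\psi\ot\varphi}
  =\sum_h\pair{\psi}{h\inv y}\pair{\varphi}{xh}.
\]
The two sums agree, which says that $j$ is monoidal. Finally, the dimension it assigns to $M\neq0$ is $\frac1{|H|}\sum_i\pair{e^i}{e_i}=\dim_\CC(M)/|H|>0$.
\end{proof}

We can now evaluate \eqref{eq:defE}. We have $\db_{M^*}(1)=\frac1{|H|}\sum_ie^i\ot je_i$. So if $f(1)=\sum_\alpha x_\alpha\ot y_\alpha$, then
\[
  E_{M,N}(f)(1)
  =\frac1{|H|}\sum_{\alpha,i,h}\pair{e^i}{x_\alpha h\inv}\,hy_\alpha\ot e_i
  =\frac1{|H|}\sum_{\alpha,h}hy_\alpha\ot x_\alpha h\inv.
\]
In other words, $E_{M,N}$ is the restriction to $(M\ot N)_1^H$ of
\begin{equation}\label{eq:E}
  E\colon(M\ot N)_1\to(N\ot M)_1,\qquad
  x\ot y\mapsto\frac1{|H|}\sum_{h\in H}hy\ot xh\inv.
\end{equation}
Reindexing the sum shows that $E$ is well defined on all of $(M\ot N)_1$, and that its image lies in $(N\ot M)_1^H$.

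\section{The indicator formula}\label{sec:formula}

Fix $M\in\C$ and $m\geq1$, and put $N=M^{\ot(m-1)}$ and $L=(M^{\ot m})_1$. Then $E$ is an endomorphism of $L$ with image in $L^H$. It therefore has the same trace as its restriction to $L^H$, that is, $\nu_m(M)=\Tr(E)$.

By \eqref{eq:free} we have $L=\bigoplus_{gH}M_g\oc N_{g\inv}$. For $r\in G$, let $E_r\colon L\to L$ be the map given on the summand belonging to $rH$ by
\[
  E_r(x\ot y)=y\ot x\qquad(x\in M_r,\ y\in N_{r\inv}),
\]
and equal to zero on the other summands. If $x\in M_g$, $y\in N_{g\inv}$ and $r=gh\inv$ with $h\in H$, then $E_r$ sends $x\ot y=xh\inv\ot hy$ to $hy\ot xh\inv$. Thus \eqref{eq:E} reads $E=\frac1{|H|}\sum_{r\in G}E_r$, and
\begin{equation}\label{eq:sum}
  \nu_m(M)=\frac1{|H|}\sum_{r\in G}\Tr(E_r).
\end{equation}

\begin{Lem}\label{lem:trace}
If $r^m\notin H$, then $\Tr(E_r)=0$. If $r^m\in H$, then $\Tr(E_r)=\Tr(c_r)$, where $c_r\colon M_r\to M_r$ is the map $x\mapsto r^{-m}xr^m$.
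\end{Lem}
\begin{proof}
Apply \eqref{eq:free} $m$ times to $M^{\ot m}\ot A$, splitting off one factor at a time from the left. This gives $L=\bigoplus_aL_a$, where $a=(a_0,\dots,a_m)$ runs through the sequences in $G/H$ with $a_0=a_m=H$, and $L_a$ is described as follows. Choose any $g_1,\dots,g_m\in G$ with $g_1\cdots g_i\in a_i$ for all $i$, and put $k=g_1\cdots g_m\in H$. Then
\begin{equation}\label{eq:chart}
\begin{aligned}
  M_{g_1}\oc\cdots\oc M_{g_m}&\to L_a,\\
  x_1\oc\cdots\oc x_m&\mapsto(x_1\ot\cdots\ot x_m)k\inv
\end{aligned}
\end{equation}
is a bijection. The subspace $L_a$ does not depend on the choice, since one passes between any two choices by moving elements of $H$ across the tensor signs.

The map $E_r$ vanishes on $L_a$ unless $a_1=rH$. If $a_1=rH$ we may choose $g_1=r$, and then
\begin{equation}\label{eq:shift}
  E_r\bigl((x_1\ot\cdots\ot x_m)k\inv\bigr)=x_2\ot\cdots\ot x_m\ot k\inv x_1.
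\end{equation}
This lies in $L_b$, where $b_i=r\inv a_{i+1}$ for $0\leq i<m$. Hence $L_a$ can contribute to the trace only if $a_{i+1}=ra_i$ for $0\leq i<m$, that is, only if
\[
  a=(H,rH,\dots,r^mH).
\]
Since $a_m=H$, there is no such summand when $r^m\notin H$, and exactly one when $r^m\in H$.

In the latter case choose all $g_i=r$, so that $k=r^m$ and $k\inv x_1=c_r(x_1)k\inv$. By \eqref{eq:chart} and \eqref{eq:shift}, the restriction of $E_r$ to this summand becomes the endomorphism
\[
  x_1\oc\cdots\oc x_m\mapsto x_2\oc\cdots\oc x_m\oc c_r(x_1)
\]
of $M_r\oc\cdots\oc M_r$. In terms of a basis $(e_i)$ of $M_r$, only the basis tensors $e_i\oc\cdots\oc e_i$ can have nonzero diagonal coefficients, and these coefficients are $\pair{e^i}{c_r(e_i)}$. So the trace is $\Tr(c_r)$.
\end{proof}

Together, \eqref{eq:sum} and Lemma~\ref{lem:trace} compute the indicators of every object of $\C$. The resulting expression is the cocycle-free case of the one obtained from the center in \cite[Sec.~4]{Sch15}. As in that paper, it remains to collect the terms along a double coset.

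\begin{Thm}[Schauenburg]\label{thm:main}
Let $H$ be a subgroup of a finite group $G$, let $d\in G$, and let $W$ be a representation of $S=\Stab_H(dH)$ with character $\eta$. For every $m\geq1$,
\[
  \nu_m(\F_d(W))
  =\frac1{|S|}\sum_{\substack{r\in dH\\ r^m\in S}}\ol\eta(r^m)
  =\frac1{|S|}\sum_{\substack{h\in H\\ (dh)^m\in S}}\ol\eta((dh)^m).
\]
\end{Thm}
\begin{proof}
Let $M=\F_d(W)$. Then $M_r=0$ outside $HdH$, which is the disjoint union of $[H:S]$ cosets $hdH=h(dH)h\inv$. For $h\in H$ and $r^m\in H$, the bijection $x\mapsto hxh\inv$ from $M_r$ to $M_{hrh\inv}$ intertwines $c_r$ and $c_{hrh\inv}$. By Lemma~\ref{lem:trace}, all these cosets therefore contribute equally to \eqref{eq:sum}, and
\[
  \nu_m(M)=\frac1{|S|}\sum_{\substack{r\in dH\\ r^m\in H}}\Tr(c_r).
\]
If $r\in dH$ and $r^m\in H$, then $r^m(rH)=r(r^mH)=rH$, so $r^m\in S$. The projection $M_r\to M_{dH}/H\cong W$ is bijective and turns $c_r$ into the action of $r^{-m}$. Hence $\Tr(c_r)=\eta(r^{-m})=\ol\eta(r^m)$. This proves the first equality, and the second is the substitution $r=dh$.
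\end{proof}

\begin{Rem}
The only divisions performed are by $|H|$ and $|S|$, and in each sum over $G$ only the finitely many degrees occurring in $M$ matter. Thus the proof applies to a finite subgroup $H$ of an arbitrary group $G$, over any field in which $|H|$ is invertible. In that generality the indicators are taken with respect to the pivotal structure $j$ of Lemma~\ref{lem:dual}, and $\ol\eta(r^m)$ is to be read as $\eta(r^{-m})$.
\end{Rem}

\section{Examples}\label{sec:examples}

\begin{Expl}
Let $H=G$ and $d=1$. There is a single sequence $a$, the space $L$ is the $m$-th tensor power of $W$, and $\Tr(E_r)=\eta(r^{-m})$ for every $r$. Equation \eqref{eq:sum} becomes the classical formula $\nu_m(W)=\frac1{|G|}\sum_{r\in G}\eta(r^m)$ after replacing $r$ by $r\inv$.
\end{Expl}

\begin{Expl}
The following example from \cite[Sec.~4]{Sch16} shows where the complex conjugation comes from. Let $G=\langle d\rangle$ have order nine, let $H=\langle d^3\rangle$, and let $W$ be one-dimensional with $\eta(d^3)=\omega$ a primitive third root of unity. Then $M=\F_d(W)$ is the free right $A$-module on one element $x$ of degree $d$, with $hx=\eta(h)xh$. For $m=3$ the space $L$ is spanned by $p=(x\ot x\ot x)d^{-3}$; the factor $d^{-3}$ is needed to return to degree one. Now
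\[
  E_d(p)=x\ot x\ot d^{-3}x=\omega\inv p.
\]
The other two elements of $dH$ also have cube $d^3$ and give the same scalar, so $\nu_3(M)=\ol\omega$.
\end{Expl}

\end{document}
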